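# Bar-Mode Instability of Stellar Cores at Arbitrarily Low T/|W|

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that a rotating stellar core can be dynamically unstable to the bar mode far below the classical limit $T/|W|\approx0.27$, and down to about $0.01$ if the differential rotation is extreme. I prove that there is no positive threshold, either in $T/|W|$ or in the degree of differential rotation. The proof uses the full linearized equations of a three-dimensional, compressible, self-gravitating polytrope with a free surface. The unstable rotation laws are smooth, monotone and Rayleigh stable. In one family, an inner and an outer core rotate rigidly with a small mismatch $\Delta\Omega$, and the limiting growth rate is $\Delta\Omega/\sqrt3$, independent of $T/|W|$ and of the polytropic index. The growing modes are inefficient sources of gravitational waves.

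## Introduction

A collapsed stellar core that deforms into a rotating bar emits gravitational waves. The traditional test for this $m=2$ instability is that $T/|W|$, the ratio of rotational to gravitational energy, should exceed about $0.27$. Brown [1] found that the test fails after core collapse. One of his models was stable above $0.27$, while another formed a weakly radiating bar at about $0.19$. He suggested that either the threshold depends strongly on the structure and rotation law of the core, or coupling between the inner and outer core drives the growth.

Later numerical work lowered the apparent threshold. Shibata, Karino and Eriguchi [2] found bar instabilities at $T/|W|\approx0.01$, in stars whose axis rotates at least ten times faster than the equator. This is the lowest value of which I am aware. Such instabilities have been linked to corotation points [3,4]. Ou and Tohline [5] linked them to a minimum of the vortensity (vorticity divided by density), as in the Rossby wave instability of disks [6]. They have also been studied in equatorial-plane models [7]. The criterion for their onset is still regarded as open [8]. The sharp stability theorem of Lin and Wang [9] covers only axisymmetric perturbations.

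In this paper I prove the following statement for every polytropic index $1<n<5$. *There is a $\beta_*>0$ such that, for every $\beta\in(0,\beta_*)$ and every $\eta>0$, some equilibrium star with $T/|W|=\beta$ has an exponentially growing $m=2$ mode, although its angular velocity $\Omega(\varpi)$ is smooth, positive and nonincreasing, with*

$$\Omega_{\max}/\Omega_{\min}<1+\eta,\qquad |d\ln\Omega/d\ln\varpi|<\eta .$$

Here $\varpi$ is the distance from the axis. I give two families of such stars. In the first, a narrow Gaussian excess of angular velocity surrounds the axis, and the instability selects $m=2$ over higher $m$. In the second, rigidly rotating inner and outer cores meet in a thin layer.

The main step is a theorem that reduces the stellar eigenvalue problem to the Rayleigh–Kuo equation [10]. Formal reductions of this kind are familiar for rotating laboratory flows [11]. The instabilities of the reduced equation are also known. Howard and Drazin [12] treated the vortex sheet, and the Gaussian vortex has been studied numerically [13]. My treatment of the latter is in the spirit of the criteria in [14]. Instabilities of planar vortices have been rigorously transferred to incompressible vortex rings in [15]. What is new here is the proof that these instabilities are exact modes of a gaseous star, uniformly as its rotation rate tends to zero.

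## Perturbation Equations and Equilibrium Models

The fluid is Newtonian and inviscid. The equilibrium and its perturbations obey the same polytropic law with $1<n<5$, that is, $6/5<\Gamma<2$. Choose units in which the central density, the central enthalpy and the radius of the nonrotating star equal one. In terms of the enthalpy $h$,

$$\rho=h_+^n,\qquad g\equiv d\rho/dh=nh_+^{n-1}.$$

Let $\Phi[\rho]$ be the Newtonian potential of $\rho$. An equilibrium satisfies

$$h=1+\int_0^\varpi\Omega^2\varpi\,d\varpi-\Phi[\rho]+\Phi[\rho](0).\tag{1}$$

I solve (1) on the ball $r\le2$, and the star is the region $h>0$. Self-gravity enters the perturbation problem through the compact, nonnegative operator $Sq=-\sqrt g\,\Phi[\sqrt g\,q]$ on $L^2$. Throughout, $\|\cdot\|$ is the $L^2$ norm, coordinate subscripts on scalars denote derivatives, and $C$ denotes a positive constant.

The existence part of the following lemma is known [16]. I include a proof because the accompanying bounds are needed.

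**Lemma 1.** *There is an $\Omega_*>0$ such that every continuous rotation law with $|\Omega|\le2\Omega_*$ has an axisymmetric equilibrium, even in $z$. The map $\Omega\mapsto h$ is continuous from $C^0$ to $C^1$, and*

$$-C\varpi\le h_\varpi\le-\varpi/C,\qquad zh_z\le-z^2/C.\tag{2}$$

*Moreover, $S\le4/5$ on functions proportional to $e^{im\phi}$ with $m\ge2$.*

*Proof.* For the Lane–Emden sphere, $S$ acts on spherical harmonics of degree $\ell$ through a positive radial kernel proportional to $r_<^\ell/[(2\ell+1)r_>^{\ell+1}]$. Differentiating (1) shows that $\sqrt g\,h_z$ is a fixed vector of $S$. It has $\ell=1$ and a radial factor of one sign, so Schur's test gives norm one for $\ell=1$. Comparing kernels then gives norm at most $3/5$ for $\ell\ge2$.

On continuous axisymmetric functions even in $z$, the linearization of (1) at the sphere is
$$f\mapsto f+\Phi[gf]-\Phi[gf](0).$$
This is the identity plus a compact operator. The spherical part of a null vector solves $\nabla^2f+4\pi Ggf=0$ with $f(0)=0$, so it vanishes. The other parts have $\ell\ge2$ and vanish by the bound on $S$. The implicit function theorem now supplies $h$.

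By (1), $h$ and hence $\rho$ vary continuously in $C^1$. Therefore $\Phi$ varies continuously in $C^2$. For the sphere, $h'(r)/r$ is bounded above by a negative constant. Since $\Phi_\varpi$ vanishes on the axis and $\Phi_z$ on the equatorial plane, (2) follows for small $\Omega_*$. Finally, $\sqrt g$ varies continuously in $C^0$, so $S$ varies continuously in norm. ∎

In particular, the column density $\Sigma(\varpi)=\int\rho\,dz$ has $\Sigma'<0$ between the axis and the equatorial radius.

Consider perturbations proportional to $e^{i(m\phi-\omega t)}$, with $m\ge2$ fixed and $\operatorname{Im}\omega>0$. Put
$$\sigma=\omega-m\Omega,\qquad \zeta=2\Omega+\varpi\Omega',\qquad U=\delta\rho/g+\Phi[\delta\rho].$$
The velocity perturbation $v$ and the density perturbation obey

$$-i\sigma v_\varpi-2\Omega v_\phi=-U_\varpi,\qquad -i\sigma v_\phi+\zeta v_\varpi=-\frac{imU}{\varpi},\qquad -i\sigma v_z=-U_z,\tag{3}$$

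$$-i\sigma\,\delta\rho+\nabla\cdot(\rho v)=0.\tag{4}$$

A *growing mode* is a nonzero solution with finite energy $\int(\rho|v|^2+|\delta\rho|^2/g)\,dV$. Equation (4) must hold in the sense of distributions on all of space, which is the weak form of the free-surface condition.

Let $E$ be the space of functions on the star, proportional to $e^{im\phi}$, with $\|\sqrt\rho\,\nabla U\|<\infty$. By (2), $\rho$ decreases along rays from the center. Dilation and mollification therefore show that functions smooth up to the surface are dense in $E$.

**Lemma 2.** *Uniformly over the stars of Lemma 1, every $U\in E$ satisfies*

$$\|\sqrt\rho\,U\|\le C\|\sqrt\rho\,\nabla U\|,\qquad \|\sqrt g\,U\|^2\le C\|\sqrt\rho\,U\|\,\|\sqrt\rho\,\nabla U\|,\tag{5}$$

$$\int_{h<t}\rho|U|^2dV\le Ct\,\|\sqrt\rho\,\nabla U\|^2.\tag{6}$$

*On vertical columns that stay a fixed distance inside the equatorial radius,*

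$$\int g\,|U(\varpi,z)-U(\varpi,0)|^2dz\le C\int\rho|U_z|^2dz.\tag{7}$$

*Proof.* The first bound follows from $m|U|\le\varpi|\nabla U|$. By (2), $g\le C(\rho-\mathbf x\cdot\nabla\rho)$. Multiplying by $|U|^2$ and integrating by parts gives the second bound. Since $\rho=hg/n$, (6) follows.

On the columns in question, (2) makes $h$ comparable to the vertical distance from the surface. Hence $g(z)\,|\int_0^z\rho^{-1}dz|\le C$, and the Cauchy–Schwarz inequality gives (7). ∎

By (6) and Rellich's theorem, $E$ embeds compactly in $L^2(\rho\,dV)$.

All perturbations can be expressed through $U$, as in the two-potential formalism [17]. The models below have $\kappa^2\equiv2\Omega\zeta>0$, which is Rayleigh's stability condition. Thus $D=\kappa^2-\sigma^2$ does not vanish, and

$$v_\varpi=\frac{i(\sigma U_\varpi-2m\Omega U/\varpi)}{D},\qquad v_\phi=\frac{\zeta U_\varpi-m\sigma U/\varpi}{D},\qquad v_z=-\frac{iU_z}{\sigma},$$

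$$\delta\rho=\sqrt g\,q,\qquad q=(1-S)^{-1}\sqrt g\,U,\qquad\|q\|\le5\|\sqrt g\,U\|.\tag{8}$$

Insert these in (4). Growing modes then correspond exactly to nonzero $U\in E$ such that, for all $V\in E$,

$$\int\rho\left[\frac{\sigma\nabla_\perp U\cdot\nabla_\perp\bar V-\frac m\varpi(2\Omega U\bar V_\varpi+\zeta U_\varpi\bar V)}{D}-\frac{U_z\bar V_z}{\sigma}\right]dV+\int\sigma\,\delta\rho\,\bar V\,dV=0.\tag{9}$$

Here $\nabla_\perp U\cdot\nabla_\perp\bar V=U_\varpi\bar V_\varpi+m^2U\bar V/\varpi^2$. From now on I suppress $e^{im\phi}$ and the factor $2\pi$, so that $dV=\varpi\,d\varpi\,dz$.

The rotation laws and frequencies are written as

$$\Omega=\Omega_0[1+\epsilon F(y)],\qquad y=\frac1w\ln\frac\varpi a,\qquad \omega=m\Omega_0(1+\epsilon c).\tag{10}$$

The profile $F$ is fixed, smooth and bounded, and is such that $\Omega$ is smooth on the axis. I consider sequences of models in which $\epsilon\to0^+$ while $\Omega_0\in(0,\Omega_*]$ converges, possibly to zero. Each sequence converges to a rigidly rotating or spherical star. There are two types.

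* **Narrow core.** Here $w=1$, $\epsilon/a\to0$ and $a^2/\epsilon\to0$. The profile has $F'\to0$ as $y\to\pm\infty$.
* **Thin interface.** Here $a>0$ is fixed and less than the equatorial radius of the limiting star, and $w^2=\nu\epsilon$ with $\nu>0$ fixed. The profile has $F'=0$ for $|y|\ge1$.

In both cases $\epsilon/w\to0$ and $wa/\epsilon\to\infty$.

## Results

The first family adds a Gaussian law, of the shape used for the initial data in [1], to a uniform rotation.

**Theorem 1.** *There is a number $c_G$, independent of $n$, with $\operatorname{Im}c_G>0$ and $0<\operatorname{Re}c_G<1$, for which the following holds. Given $\eta>0$, there is an $\epsilon_0>0$ such that the star with*

$$\Omega=\Omega_0\left[1+\epsilon e^{-(\varpi/a)^2}\right],\qquad a=\epsilon^{2/3},\tag{11}$$

*has a growing $m=2$ mode with $|c-c_G|<\eta$ whenever $0<\epsilon<\epsilon_0$ and $0<\Omega_0\le\Omega_*$. For each fixed $m\ge3$, no mode has $c$ in a given compact subset of the open upper half-plane once $\epsilon$ is small.*

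For the second family, fix $0<a<1$, and decrease $\Omega_*$ if necessary so that all the stars extend beyond $\varpi=a$. Let $F$ decrease smoothly from $1/2$ for $y\le-1$ to $-1/2$ for $y\ge1$. The inner and outer cores then rotate rigidly, with $\Delta\Omega=\Omega_{\rm in}-\Omega_{\rm out}=\epsilon\Omega_0$.

**Theorem 2.** *Given $\eta>0$, for every sufficiently small $\nu$ there is an $\epsilon_0>0$ with the following property. Whenever $0<\epsilon<\epsilon_0$ and $0<\Omega_0\le\Omega_*$, the star with $w=\sqrt{\nu\epsilon}$ has a growing $m=2$ mode satisfying*

$$\left|\,\omega-(\Omega_{\rm in}+\Omega_{\rm out})-\frac{i\,\Delta\Omega}{\sqrt3}\right|<\eta\,\Delta\Omega.\tag{12}$$

In both theorems $\epsilon_0$ is independent of $\Omega_0$. One can therefore fix a rotation law whose shape is as close to uniform as desired, and then lower $\Omega_0$ from $\Omega_*$ toward zero. The star remains unstable, while $T/|W|$ passes continuously through every value in an interval $(0,\beta_*)$. This gives the statement in the Introduction.

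Both theorems rest on the reduced equation

$$\mathcal R_c\psi\equiv(c-F)(\psi''-m^2w_\infty^2\psi)+(F''+2w_\infty F'+B)\psi=0.\tag{13}$$

For a narrow core, $w_\infty=1$ and $B=0$. For a thin interface, $w_\infty=0$ and $B=-2\nu a\Sigma'(a)/\Sigma(a)>0$, evaluated in the limiting star. The last coefficient in (13) is the rescaled gradient of $\zeta/\Sigma$. I call $c$ an *unstable eigenvalue* if $\operatorname{Im}c>0$ and (13) has a nonzero solution in $H^1(\mathbb R)$.

**Theorem 3.** *Consider a sequence of models of either type.*

*(a) If the models have growing modes whose values of $c$ converge to $c_0$, with $\operatorname{Im}c_0>0$, then $c_0$ is an unstable eigenvalue of (13).*

*(b) If $c_0$ is an isolated unstable eigenvalue of (13), then all sufficiently late models have growing modes with $c\to c_0$.*

Some notation is needed for the proof. Restrict $c$ to a compact subset of the open upper half-plane, and put $\chi=c-F$. Constants may depend on this subset, but not on the member of the sequence. For a number $Y>1$ chosen below, define

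$$N_0^2=\iint\rho\Big[|U_y|^2+m^2w^2|U|^2+\frac{w^2\varpi^2}{\epsilon^2}|U_z|^2\Big]dy\,dz=w\int\rho\Big[|\nabla_\perp U|^2+\frac{|U_z|^2}{\epsilon^2}\Big]dV,$$

$$N_1^2=\iint_{|y|<Y}\rho|U|^2dy\,dz,\qquad N_2^2=w\int\rho|U|^2dV,\qquad N^2=N_0^2+N_1^2.$$

By (5), $N_2\le CN_0$.

The coefficients of (9) satisfy $\sigma=m\Omega_0\epsilon\chi$, and both $D$ and $\kappa^2$ equal $4\Omega_0^2[1+O(\epsilon/w)]$. Also,

$$\frac\zeta D=\frac1{2\Omega}+\frac{O(\epsilon^2)}{\Omega_0},\qquad \frac{2\Omega}D=\frac1{2\Omega}-\frac{\varpi\Omega'}{\kappa^2}+\frac{O(\epsilon^2)}{\Omega_0}.$$

Let $\mathcal A_c(U,V)$ be the left side of (9) multiplied by $4\Omega_0w/(m\epsilon)$. Then

$$\begin{aligned}\mathcal A_c(U,V)={}&\iint\rho\Big[\chi\,(U_y\bar V_y+m^2w^2U\bar V)+F'U\bar V_y-\frac{4w^2\varpi^2}{m^2\epsilon^2\chi}U_z\bar V_z\Big]dy\,dz\\&-\frac{2w}\epsilon\iint\frac{\rho\,(U\bar V)_y}{1+\epsilon F}\,dy\,dz\\&+4\Omega_0^2w\int\chi\,\delta\rho\,\bar V\,dV+O(\epsilon/w)\,N(U)N(V).\end{aligned}\tag{14}$$

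The first line is bounded by $CN(U)N(V)$. The second line, which I call the Coriolis term, is large but is real when $V=U$. The density term contains all the effects of perturbed self-gravity. By (5) and (8),

$$\Big|4\Omega_0^2w\int\chi\,\delta\rho\,\bar V\,dV\Big|\le C\,[N_0(U)N_2(U)N_0(V)N_2(V)]^{1/2}.\tag{15}$$

Now set $V=U$ and take the imaginary part of (14). Both $\operatorname{Im}\chi$ and $\operatorname{Im}(-1/\chi)$ have positive lower bounds, so the terms containing them in the first line contribute at least $N_0^2/C$.

The part of the $F'$ term with $|y|<Y$ is at most $CN_0N_1$. The part with $|y|>Y$ vanishes for a thin interface. For a narrow core it is at most $N_0^2\sup_{|y|>Y}|F'|$, and it is absorbed by fixing $Y$ large enough. Hence, for all late models,

$$N(U)^2\le C\left[\operatorname{Im}\mathcal A_c(U,U)+CN_1(U)^2+CN_2(U)^2\right].\tag{16}$$

For any one model, $N_1$ and $N_2$ are compact relative to $N$. By (16) and the Lax–Milgram lemma, $\mathcal A_c$ defines a Fredholm operator of index zero from $E$ to its antidual. This operator is analytic in $c$, and it is invertible unless $c$ belongs to a growing mode.

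**Lemma 3.** *Let $f(y)$ be smooth and supported in $|y|<Y$. Suppose that along a sequence of models $c\to c_0$, $N(U)$ is bounded, and*

$$\mathcal A_c(U,V)=\iint\rho f\bar V\,dy\,dz+o(1)N(V)\tag{17}$$

*uniformly in $V\in E$. Then $N_2(U)\to0$. Along a subsequence, $U$ converges locally in $(y,z)$ to a function $\psi(y)\in H^1(\mathbb R)$ with $\mathcal R_{c_0}\psi=-f$. If $f=0$ and $N(U)=1$, then $\psi\ne0$.*

*Proof. Step 1: nothing survives on the scale of the star.* The function $\hat U=\sqrt w\,U$ satisfies $\|\sqrt\rho\,\nabla\hat U\|\le C$ and $\|\sqrt\rho\,\hat U_z\|\le C\epsilon$. Along a subsequence it converges on compact subsets of the limiting star, weakly in $H^1$ and strongly in $L^2$. The limit $\hat U_\infty$ is independent of $z$.

Use in (17) a fixed smooth function $V(\varpi)$, supported strictly between the axis and the equatorial radius. Then $N(V)$ is bounded. Every term other than the Coriolis term is bounded, so that term is bounded too. This says that

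$$\iint\frac{\rho\,(\hat U\bar V)_\varpi}{1+\epsilon F}\,d\varpi\,dz=O(\epsilon/\sqrt w)\to0.$$

A thin surface layer contributes uniformly little to this integral, by the Cauchy–Schwarz inequality. In the limit, $\int\Sigma\,(\hat U_\infty\bar V)'d\varpi=0$ for every such $V$, so $\Sigma'\hat U_\infty=0$. Since $\Sigma'<0$, every subsequential limit is zero. Together with (6), this proves $N_2(U)\to0$.

*Step 2: the local limit is independent of height.* Fix $Y'>Y$. On a rectangle $|y|<Y'$, $|z|<z_1$, with $z_1$ small, $\rho$ is bounded below. The bounds on $N_0$ and $N_1$ therefore bound $U$ in $H^1$ of the rectangle. Along a subsequence, the traces of $U$ on $z=0$ converge in $L^2$ to a function $\psi(y)$.

Since $w\varpi/\epsilon\to\infty$ for $|y|<Y'$, inequality (7) gives

$$\iint_{|y|<Y'}g\,|U-\psi|^2dy\,dz\to0.\tag{18}$$

A diagonal argument makes this true for every $Y'$.

For bounded $y$, the functions $\rho$, $g$ and $h_\varpi$ converge uniformly to their values on one column of the limiting star. This column is the axis for a narrow core and $\varpi=a$ for a thin interface. Call its density $\rho_\infty(z)$. Since $\rho\le Cg$, (18) identifies the local weak limit of the bounded sequence $\sqrt\rho\,U_y$ as $\sqrt{\rho_\infty}\,\psi'$. By lower semicontinuity, $\psi'$ and $w_\infty\psi$ belong to $L^2(\mathbb R)$.

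*Step 3: the limiting equation.* Use in (17) a fixed smooth, compactly supported $V(y)$. The term with $z$ derivatives vanishes. The density term tends to zero by (15) and Step 1. Because $\rho$ vanishes at the surface, integration by parts turns the Coriolis term into

$$\iint\left[\frac{2w^2\varpi\,g\,h_\varpi}{\epsilon(1+\epsilon F)}-\frac{2w\rho F'}{(1+\epsilon F)^2}\right]U\bar V\,dy\,dz.$$

For a narrow core, the first term in brackets is $O(a^2/\epsilon)\,g$ by (2), and it tends to zero. For a thin interface, its integral over $z$ tends to $2\nu a\Sigma'(a)=-B\Sigma(a)$. Pass to the limit using (18), and divide by $\int\rho_\infty dz$. With $\chi=c_0-F$, the result is

$$\int\Big[\chi(\psi'\bar V'+m^2w_\infty^2\psi\bar V)+F'\psi\bar V'-(B+2w_\infty F')\psi\bar V\Big]dy=\int f\bar V\,dy.$$

This is the equation $\mathcal R_{c_0}\psi=-f$.

For a narrow core, Step 2 has already shown that $\psi\in H^1$. For a thin interface, the equation on $|y|>Y$ is $\psi''=-(B/\chi)\psi$, with $B/\chi$ constant and nonreal on each side. Its exponential solutions grow or decay, and $\psi'\in L^2$ selects the decaying ones. So again $\psi\in H^1$.

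Finally, suppose that $f=0$, $N(U)=1$ and $\psi=0$. Then the right side of (16) tends to zero, by (17), (18) and Step 1. This is a contradiction. ∎

*Proof of Theorem 3.* Part (a) is Lemma 3 with $f=0$.

For (b), take an arbitrarily small closed disk about $c_0$ that lies in the upper half-plane and contains no other eigenvalue of (13). Suppose that infinitely many models have no mode with $c$ in this disk. For these models, $\mathcal A_c^{-1}$ is analytic on the disk.

On the boundary circle, the norms of these inverses, measured with $N$, are bounded uniformly along the sequence. Otherwise Lemma 3 with $f=0$ would produce an eigenvalue on the circle. By the maximum principle, the same bound holds at $c_0$.

We can therefore solve $\mathcal A_{c_0}(U,V)=\iint\rho f\bar V\,dy\,dz$ with $N(U)$ bounded, for any $f$ allowed in Lemma 3. That lemma gives $\psi\in H^1$ with $\mathcal R_{c_0}\psi=-f$. Let $\psi_0$ be an eigenfunction for $c_0$. Multiplying by $\psi_0/\chi$ and integrating twice by parts gives
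$$\int f\psi_0/\chi\,dy=0.$$
Since $f$ is arbitrary, $\psi_0$ vanishes on $|y|<Y$. By (13) it then vanishes everywhere, a contradiction. ∎

It remains to find the eigenvalues of (13).

*Proof of Theorem 1.* The law (11) defines a narrow core, since $\epsilon/a=a^2/\epsilon=\epsilon^{1/3}$. Put $s=e^{2y}$, so that $F=e^{-s}$, and let $u=F-e^{-2}$. Then

$$Q\equiv F''+2F'=4s(s-2)e^{-s}=-Pu,\qquad P=4s\,e^{-\tau}\frac{\tau}{\sinh\tau},\qquad \tau=\frac{s-2}2.$$

The function $P$ tends to zero as $y\to\pm\infty$, and $0<P\le4se^{1-s/2}\le8$. The operator
$$K=\sqrt P\,(m^2-\partial_y^2)^{-1}\sqrt P$$
is therefore compact and self-adjoint on $L^2(\mathbb R)$. With $\sqrt P\,\theta=m^2\psi-\psi''$ and $\mu=c-e^{-2}$, equation (13) becomes

$$u\,(1-K)\theta=\mu\theta.\tag{19}$$

The operator on the left is self-adjoint with respect to the form $[\theta,\theta]=\langle(1-K)\theta,\theta\rangle$. A nonreal eigenvalue thus requires $[\theta,\theta]=0$. For $m\ge3$ we have $\|K\|\le8/9$, so there is no unstable eigenvalue.

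For $m=2$, take the trial function $\psi=se^{-s/2}$. Direct integration gives $\int(\psi'^2+4\psi^2)\,dy=3$. The weight $s^2e^{-3s/2}ds$ has total mass $16/27$, and the mean of $\tau^2$ under it is $1/3$. The bound $\tau/\sinh\tau\ge e^{-\tau^2/6}$ and Jensen's inequality then give

$$\int P\psi^2dy=2e\int_0^\infty s^2e^{-3s/2}\frac{\tau}{\sinh\tau}\,ds\ge\frac{32e}{27}\,e^{-1/18}\ge\frac{32e}{27}\cdot\frac{17}{18}>3.$$

So $K$ has an eigenvalue greater than one.

Next, observe that $\varphi=e^y(F-c)$ solves $\varphi''=\varphi+Q\varphi/(F-c)$. Let $c$ be real, and let $\psi$ be compactly supported in an interval on which $F\ne c$. Integration by parts gives

$$\int\Big[|\psi'|^2+|\psi|^2+\frac{Q|\psi|^2}{F-c}\Big]dy=\int\varphi^2\,|(\psi/\varphi)'|^2dy\ge0.\tag{20}$$

Take $c=e^{-2}$. By approximation, every $\psi\in H^1$ that vanishes at $s=2$ satisfies
$$\int\big(|\psi'|^2+4|\psi|^2-P|\psi|^2\big)dy\ge3\int|\psi|^2dy.$$
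Such functions form a subspace of codimension one, so $K$ has at most one eigenvalue in $[1,\infty)$, counted with multiplicity. Thus $1-K$ is invertible and has exactly one negative direction.

Pontryagin's theorem [18] states that a bounded operator that is self-adjoint with respect to such a form has an eigenvector with $[\theta,\theta]\le0$ and $\operatorname{Im}\mu\ge0$. I claim that (19) has no real eigenvalue.

The value $\mu=0$ is excluded because $1-K$ is invertible and $u\ne0$ almost everywhere. For real $\mu\ne0$, an eigenvector gives $\psi\in H^2$ with
$$4\psi-\psi''=\frac{Q\psi}{c-F}\in L^2 .$$
There is at most one point at which $F=c$. At such a point $Q\ne0$, so square integrability forces $\psi=0$ there. Since $Q|\psi|^2/(F-c)$ is integrable, cutting off $\psi$ near this point and near infinity shows that the left side of (20) is nonnegative. By the equation for $\psi$, it equals $-3\int|\psi|^2dy$. Hence $\psi=0$, and the claim follows.

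An unstable eigenvalue $c_G$ therefore exists. It is unique, because eigenvectors for two such eigenvalues would span a plane on which the form vanishes, and the form has only one negative direction.

To locate $c_G$, write its eigenfunction as $\psi=\varphi\xi$. Then $(\varphi^2\xi')'=3\varphi^2\xi$, so
$$\int e^{2y}(F-c_G)^2\big(|\xi'|^2+3|\xi|^2\big)dy=0.$$
The imaginary part shows that $\operatorname{Re}c_G$ is a weighted mean of $F$, and so lies in $(0,1)$.

If either assertion of the theorem failed, there would be a sequence of counterexamples with $\epsilon\to0$ and $\Omega_0$ convergent. This would contradict Theorem 3. ∎

*Proof of Theorem 2.* With $\psi=\chi\xi$, equation (13) becomes

$$(\chi^2\xi')'+B\chi\xi=0.\tag{21}$$

For $\pm y\ge1$ we have $\chi=\chi_\pm=c\pm\frac12$. The decaying solutions there are $e^{\mp k_\pm y}$, where $k_\pm=i\sqrt B\,\chi_\pm^{-1/2}$. Principal branches are used, so $\operatorname{Re}k_\pm>0$.

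Start at $y=-1$ with the decaying data $\xi=1$ and $\chi^2\xi'=i\sqrt B\,\chi_-^{3/2}$. Integrating (21) to $y=1$ gives
$$\xi=1+O(\sqrt B),\qquad \chi^2\xi'=i\sqrt B\,\chi_-^{3/2}+O(B).$$
The errors are analytic in $c$ and locally uniform in the upper half-plane. Decay on the right requires $\chi^2\xi'=-i\sqrt B\,\chi_+^{3/2}\xi$ at $y=1$. The eigenvalue condition is therefore

$$(c+\tfrac12)^{3/2}+(c-\tfrac12)^{3/2}+O(\sqrt B)=0.\tag{22}$$

At $c=i/(2\sqrt3)$, the numbers $c\pm\frac12$ have equal modulus and arguments $\pi/6$ and $5\pi/6$. Their $3/2$ powers cancel. Their square roots do not, so this is a simple zero of the leading part of (22). It is the long-wave vortex-sheet root of [12]. Rouché's theorem gives an isolated unstable eigenvalue
$$c=\frac{i}{2\sqrt3}+O(\sqrt B).$$

Now $0<B\le C\nu$ for all the possible limiting stars. Choose $\nu$ so that the last error is less than $\eta/4$. Theorem 3(b), applied to a putative sequence of counterexamples, gives modes with $|c-i/(2\sqrt3)|<\eta/2$ for all small $\epsilon$ and all $\Omega_0\le\Omega_*$. Since $\omega=2\Omega_0+2c\,\Delta\Omega$, this is (12). ∎

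The growth rate in Theorem 1 is of the largest possible order. To see this, multiply (3) by $\rho\bar v$ and (4) by $\bar U$, add, and integrate. The real part is

$$\operatorname{Im}\omega\Big[\int\rho|v|^2dV+\langle(1-S)q,q\rangle\Big]=-\operatorname{Re}\!\int\rho\varpi\Omega'v_\varpi\bar v_\phi\,dV-m\operatorname{Im}\!\int(\Omega-\Omega_{\rm mid})\,q\,\overline{Sq}\,dV,$$

where $\Omega_{\rm mid}$ is the midpoint of the range of $\Omega$. Since $0\le S\le4/5$, every growing mode with $m\ge2$ obeys

$$\operatorname{Im}\omega\le\max\left\{\tfrac12\sup|\varpi\Omega'|,\ 2m(\Omega_{\max}-\Omega_{\min})\right\}.\tag{23}$$

For the law (11) and $m=2$, this is at most $4\epsilon\Omega_0$. The bound also shows that the rigidly rotating stars of Lemma 1 have no growing bar mode.

Lemma 3 determines the shape of the modes as well. They are symmetric about the equatorial plane for small $\epsilon$, since an odd part would itself be a mode and would have $\psi=0$. For the law (11), normalize $N(U)=1$. Then (5), (8) and $N_2\to0$ give $\|q\|\to0$, so the perturbed potential tends to zero. On the scale of the core, $\delta\rho$ therefore approaches $g\,\psi(y)e^{2i\phi}$. By (13), $\psi\propto\varpi^2$ near the axis. In this limit the perturbation distorts the central density contours into ellipses, as it should for a bar.

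Finally, consider the gravitational-wave signal. In the quadrupole approximation its amplitude is proportional to $|\omega^2I|$, where $I=\int\varpi^2\delta\rho\,dV$. Equations (5) and (8) give $|I|^2\le C\|q\|^2\le CN_0N_2/w$. Equation (3) gives $N_0^2\le Cw\Omega_0^2\int\rho|v|^2dV$. With $N(U)=1$, Lemma 3 shows that $N_2\to0$, while $N_0$ stays away from zero because $\psi'\ne0$. For both families, therefore,

$$|I|=o(1)\;\Omega_0\Big(\int\rho|v|^2dV\Big)^{1/2}\qquad(\epsilon\to0),\tag{24}$$

uniformly in $\Omega_0$. For the fundamental quadrupole oscillation of a spherical star, the factor $o(1)\,\Omega_0$ is replaced by a fixed positive number.

## Discussion

No condition of the form $T/|W|<\beta$ guarantees dynamical stability against the bar mode. This remains true if one also requires a monotone, Rayleigh-stable rotation law with $\Omega_{\max}/\Omega_{\min}$ close to one and small shear everywhere. For the models studied here, growth is decided by the vortensity gradient in (13). The rotation rate sets the unit of time, and otherwise enters the limit only through $\Sigma$.

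Theorem 2 bears on the second explanation proposed in [1]. A star rotating rigidly at either $\Omega_{\rm in}$ or $\Omega_{\rm out}$ has no growing bar mode, but the composite star has one. Coupling between an inner and an outer core can thus drive the instability. In this example it needs no dissipation and is unrelated to the secular threshold $T/|W|\approx0.14$. The limiting e-folding time is $\sqrt3/\Delta\Omega$, during which the inner core gains about $0.28$ of a turn on the outer. Equation (24) shows that such an instability need not produce a large quadrupole moment, which agrees qualitatively with the weak signals found in [1].

The short radial scale of the rotation law matters. Suppose that $a$ and $w$ are held fixed as $\epsilon\to0$. Step 1 of Lemma 3 still gives $N_2\to0$, and now $N_1\le CN_2$. Inequality (16) then excludes modes with $c$ in any fixed compact subset of the upper half-plane. A survey that weakens a broad profile without narrowing it would lose these modes.

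The results have several limits.

* They are linear, and give no saturation amplitude. The constants $\Omega_*$ and $\epsilon_0$ are not evaluated.
* The growth time is of order $1/\epsilon$ rotation periods, which is long compared with the free-fall time.
* The stars are barotropic, so the inner core is a cylinder. Stratification and magnetic fields are absent.
* The proof of Theorem 2 applies to every fixed $m\ge2$ and gives the limiting rate $m\Delta\Omega/(2\sqrt3)$. The bar is therefore not the fastest mode of a thin interface.
* The selection of $m=2$ in Theorem 1 concerns modes with $c$ in compact sets. I have not treated $m=1$.

The modes constructed here are vortical. I do not claim that they are the modes seen in [1], or the $f$-modes of [2]. Whether collapse produces rotation laws that excite them can be tested by examining the vortensity profiles of post-bounce cores.
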